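\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sz}{\mathscr S_0}
\newcommand{\ii}{\mathrm i}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\supp}{supp}

\title[Multilinear multipliers at the critical smoothness]{Multilinear Fourier multipliers on Hardy spaces at the critical smoothness}
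\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B15, 42B30, 42B25}
\keywords{Fourier multipliers, Multilinear operators, Hardy spaces, Endpoint estimates}

\begin{document}

\begin{abstract}
Lee and Park proved that a trilinear Fourier multiplier with vanishing moments maps $H^{p_1}\times H^{p_2}\times H^{p_3}$ to $H^p$ when its Sobolev smoothness exceeds a critical index. We determine exactly what is needed at that index. For every degree $m\ge2$ and all $0<p_j\le\infty$, we characterize the nondecreasing weights for which a weighted Besov condition based on $L^r$, $1<r\le2$, implies boundedness into $H^p$, and those for which it implies boundedness into $L^p$. The two answers agree except on an explicit set of exponents with $n/p\in\Z$. There the Hardy space requires more smoothness: in the $L^2$ Sobolev scale, exactly one more logarithm.
\end{abstract}

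\maketitle
\tableofcontents

\section{Introduction}

A bounded function $\sigma$ on $\R^n$ defines the operator $T_\sigma f=(\sigma\wh f\,)^\vee$, where $\wh f(\xi)=\int f(x)e^{-2\pi\ii x\cdot\xi}dx$. By H\"ormander's theorem \cite{Ho}, $T_\sigma$ is bounded on $L^p$, $1<p<\infty$, if the dyadic pieces $\sigma(2^k\cdot)\wh\psi$ form a bounded set in the Sobolev space $L^2_s$ for some $s>n/2$. Here $\psi$ is the Littlewood--Paley function of Section \ref{prelim}.

For smaller $p$ one works with Hardy spaces. Fix $\phi\in C_c^\infty(\R^n)$ with $\int\phi=1$, and set
\[
\|f\|_{H^p}:=\Big\|\sup_{l\in\Z}|2^{ln}\phi(2^l\cdot)*f|\Big\|_{L^p},\qquad 0<p\le\infty .
\]
Then $H^p=L^p$ for $p>1$. Let $\Sz$ be the space of Schwartz functions all of whose moments vanish; it is dense in $H^p$ for $p<\infty$.

\begin{oldthm}[\cite{CT}]
If $0<p\le1$ and $s>n/p-n/2$, then
$\|T_\sigma f\|_{H^p}\lesssim\sup_k\|\sigma(2^k\cdot)\wh\psi\|_{L^2_s}\|f\|_{H^p}$ for $f\in\Sz$.
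\end{oldthm}

The limiting case was analysed by Baernstein and Sawyer \cite{BS}; see also Seeger \cite{Se}. By \cite{BS}, the Besov space $B^{n/p-n/2}_{2,p}$ may replace $L^2_s$ when $p<1$. For $p=1$ their condition contains an additional nondecreasing weight with $\sum_l\omega_l^{-2}<\infty$.

Now let $m\ge2$. For a bounded function $\sigma$ on $(\R^n)^m$ and $\vec f=(f_1,\dots,f_m)\in(\Sz)^m$, put
\[
T_\sigma\vec f(x):=\int_{(\R^n)^m}\sigma(\vec\xi\,)\prod_{j=1}^m\wh{f_j}(\xi_j)\,e^{2\pi\ii x\cdot(\xi_1+\dots+\xi_m)}\,d\vec\xi .
\]
Throughout the paper,
\[
0<p_1,\dots,p_m\le\infty,\qquad 0<p<\infty,\qquad 1/p=1/p_1+\dots+1/p_m,\qquad 1<r\le2,
\]
and
\[
\kappa:=\sum_{j=1}^m\Big(\frac1{p_j}-\frac1r\Big)_+,\qquad s_*:=\frac{mn}r+n\Big(\kappa-\frac1{r'}\Big)_+ .
\]
Fix a smooth $\wh\Psi$ supported in $\{1/2\le|\vec\xi\,|\le2\}$ with $\sum_k\wh\Psi(2^{-k}\vec\xi\,)=1$ for $\vec\xi\neq0$, and write $\sigma_k:=\sigma(2^k\cdot)\wh\Psi$. The following result extends theorems of Coifman and Meyer \cite{CM} and Tomita \cite{To1}.

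\begin{oldthm}[\cite{LHH}]\label{thmB}
If $r=2$ and $s>s_*$, then
$\|T_\sigma\vec f\|_{L^p}\lesssim\sup_k\|\sigma_k\|_{L^2_s}\prod_j\|f_j\|_{H^{p_j}}$.
\end{oldthm}

In \cite{LHH,LP1} the condition $s>s_*$ is written as an equivalent system of inequalities indexed by subsets of $\{1,\dots,m\}$. The necessity of $s\ge s_*$ goes back to \cite{GHH}.

To have $H^p$ as the target when $p\le1$, one must assume cancellation:
\begin{equation}\label{van}
\int_{\R^n}x^\alpha\,T_\sigma\vec f(x)\,dx=0\qquad\text{for }|\alpha|\le N:=[n/p-n],\quad \vec f\in(\Sz)^m .
\end{equation}
Grafakos, Nakamura, Nguyen and Sawano \cite{GNNS} obtained $H^p$ bounds under such a condition for very smooth symbols. Lee and Park lowered the smoothness to that of Theorem \ref{thmB} in several cases.

\begin{oldthm}[\cite{LP1,LP2}]\label{thmC}
Let $r=2$, $s>s_*$ and $p\le1$. Suppose that $m=2$, or that $m=3$ and all $p_j<\infty$, or that all $p_j\le1$. If $\sigma$ satisfies \eqref{van}, then
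$\|T_\sigma\vec f\|_{H^p}\lesssim\sup_k\|\sigma_k\|_{L^2_s}\prod_j\|f_j\|_{H^{p_j}}$.
\end{oldthm}

The trilinear case is the main theorem of \cite{LP1}, and the last case is from \cite{LP2}. Limiting conditions have been studied for Lebesgue targets. Tomita \cite{To2} and Fujita and Tomita \cite{FT} considered critical Besov spaces, and Grafakos and Park \cite{GP} considered Lorentz--Sobolev spaces of order $mn/r$. Park \cite{Pa} showed that product-type Sobolev conditions fail at the endpoint.

Our purpose is to remove the restrictions on $m$ and $p_j$ from Theorem \ref{thmC}, and to replace $s>s_*$ by a necessary and sufficient condition at $s=s_*$. A \emph{weight} is a sequence with
\[
1\le\omega_l\le\omega_{l+1}\le C_\omega\,\omega_l\qquad(l\ge0).
\]
Let $\{\Delta_l\}_{l\ge0}$ be the usual inhomogeneous Littlewood--Paley operators on $\R^{mn}$, so that $(\Delta_lF)^\vee$ is supported in $\{|\vec y\,|\le2^{l+1}\}$. For $0<q\le\infty$ define
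\[
\|F\|_{B}:=\big\|\{2^{ls_*}\omega_l\|\Delta_lF\|_{L^r}\}_{l\ge0}\big\|_{\ell^q},\qquad \LL[\sigma]:=\sup_{k\in\Z}\|\sigma_k\|_B .
\]
We ask for which weights the following estimates hold on $(\Sz)^m$:
\begin{align}
\|T_\sigma\vec f\|_{L^p}&\lesssim\LL[\sigma]\prod_j\|f_j\|_{H^{p_j}}&&\text{for all }\sigma,\label{estL}\\
\|T_\sigma\vec f\|_{H^p}&\lesssim\LL[\sigma]\prod_j\|f_j\|_{H^{p_j}}&&\text{for all $\sigma$ satisfying \eqref{van}.}\label{estH}
\end{align}

The answer involves two sets of indices. If $\kappa\ge1/r'$, let
\[
I:=\{j:p_j\le r\},\qquad
E:=\begin{cases}I,&\kappa=1/r',\\ \{j:p_j=r\},&\kappa>1/r',\end{cases}
\]
and, for $d=1,2$,
\[
\frac1\tau:=\sum_{j\in I}\frac1{p_j},\qquad
\frac1{\upsilon_d}:=\sum_{j\in I\setminus E}\frac1{p_j}+\frac{(|E|+d-m)_+}2 .
\]
If $\kappa<1/r'$, let $I=E:=\emptyset$ and $\tau=\upsilon_d:=1$. In all cases $\tau\le1$ and $\tau\le\upsilon_d\le\infty$. Define $\rho_d\in(0,\infty]$ and $\beta$ by
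\[
\frac1{\rho_d}:=\frac1\tau-\frac1{\max\{q,\upsilon_d\}},\qquad \beta:=\frac1p+\Big(1-\frac1q\Big)_+ .
\]
We call the exponents \emph{resonant} if
\[
\kappa\ge1/r',\qquad p_1,\dots,p_m\le r,\qquad n/p\in\Z .
\]

\begin{theorem}\label{main}
Let $m\ge2$, $1<r\le2$, $0<q\le\infty$, and let $\omega$ be a weight.
\begin{enumerate}
\item[(i)] For $0<p<\infty$, the estimate \eqref{estL} holds if and only if
\begin{equation}\label{W1}
\{1/\omega_l\}_{l\ge0}\in\ell^{\rho_1}.
\end{equation}
\item[(ii)] For $p\le1$ and nonresonant exponents, \eqref{estH} holds if and only if \eqref{W1} holds.
\item[(iii)] For resonant exponents, \eqref{estH} holds if and only if
\begin{equation}\label{W2}
\{2^{\nu\beta}/\omega_{2^\nu}\}_{\nu\ge0}\in\ell^{\rho_2}.
\end{equation}
\end{enumerate}
\end{theorem}

The choice $r=q=2$, $\omega_l=2^{\epsilon l}$ gives the conclusion of Theorem \ref{thmC} for every $m$ and all $p_j$. Taking $\omega_l=(1+l)^b$ instead, we find the exact logarithmic correction.

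\begin{corollary}
Let $r=2$, $b\ge0$, and
\[
\LL[\sigma]=\sup_k\big\|(1+|\vec y\,|)^{s_*}\log^b(2+|\vec y\,|)\,\sigma_k^\vee(\vec y\,)\big\|_{L^2(d\vec y)}.
\]
Then \eqref{estL} holds if and only if
\[
b>\begin{cases}
1/2,&\kappa<1/2,\\
1/\tau,&\kappa=1/2\text{ and }\max_jp_j>2,\\
1/\tau-1/2,&\text{otherwise.}
\end{cases}
\]
For $p\le1$ the same condition characterizes \eqref{estH}, unless the exponents are resonant. In that case the threshold $1/p-1/2$ is replaced by $1/p+1/2$.
\end{corollary}

For instance, $H^1\times H^1\to L^{1/2}$ requires $s_*=3n/2$ derivatives and $b>3/2$, while $H^1\times H^1\to H^{1/2}$ requires $b>5/2$. Thus, unlike above the critical index, vanishing moments do not always upgrade an $L^p$ bound to an $H^p$ bound. For $\omega\equiv1$, the Besov space $B^{s_*}_{r,q}$ suffices for \eqref{estL} exactly when $q\le\tau$ and $E=\emptyset$. It suffices for \eqref{estH} exactly when, in addition, the exponents are nonresonant. The case $r>2$ and nonmonotone weights are not treated here.

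The proof uses neither interpolation between Hardy spaces nor an atomic decomposition of the inputs. We cut the kernel into compactly supported pieces that retain the cancellation, in the manner of the molecular decomposition of Taibleson and Weiss \cite{TW}. The output then becomes a sum of atoms, which we estimate by a variant of a lemma of Grafakos and Kalton \cite{GK}. To avoid any loss in summing, we group the pieces by the residue class of their spatial scale and apply a stopping time splitting modelled on that of Davis \cite{Da}. The two estimates this produces are analogues of L\'epingle's inequality \cite{Le} and of Jawerth's embedding \cite{Ja}. Large exponents $p_j$ are handled by passing to major subsets of cubes, as in Frazier and Jawerth \cite{FJ}.

\subsection*{Notation}
$\DD_k$ is the set of dyadic cubes of side length $2^{-k}$, and $\ell(Q)$ is the side length of $Q$. We write $\av{g}{Q,t}:=(|Q|^{-1}\int_Q|g|^t)^{1/t}$. Implicit constants may depend on $m$, $n$, the exponents and the weight. For $\nu\ge0$,
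\[
J_\nu:=\{l\in\Z:2^\nu\le l+1<2^{\nu+1}\}.
\]

\section{Preliminaries}\label{prelim}

The facts in this section are standard; see \cite{St,Tr}.

\subsection{Hardy spaces}
Take $\wh\theta\in C_c^\infty(\R^n)$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\wh\psi:=\wh\theta-\wh\theta(2\cdot)$, and let $\Gamma_k$ and $\Lambda_k$ be the multiplier operators with symbols $\wh\theta(2^{-k}\cdot)$ and $\wh\psi(2^{-k}\cdot)$. For $0<p<\infty$ and $f\in L^1\cap L^\infty$,
\begin{equation}\label{LP}
\|f\|_{L^p}\lesssim\|f\|_{H^p}\sim\|\{\Gamma_kf\}\|_{L^p(\ell^\infty)}\sim\|\{\Lambda_kf\}\|_{L^p(\ell^2)} .
\end{equation}
If $\sum_kg_k$ converges in $L^1\cap L^\infty$ and $\supp\wh{g_k}\subset\{C^{-1}2^k\le|\xi|\le C2^k\}$, then
\begin{equation}\label{annuli}
\Big\|\sum_kg_k\Big\|_{H^p}\lesssim\|\{g_k\}\|_{L^p(\ell^2)} .
\end{equation}

\subsection{Maximal inequalities}
Let $\MM$ be the Hardy--Littlewood maximal operator and $\MM_\delta g:=(\MM|g|^\delta)^{1/\delta}$. The Fefferman--Stein inequality states that
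\begin{equation}\label{FS}
\|\{\MM_\delta g_k\}\|_{L^p(\ell^u)}\lesssim\|\{g_k\}\|_{L^p(\ell^u)},\qquad 0<\delta<p<\infty,\quad\delta<u\le\infty .
\end{equation}
If $g$ is bounded and $\supp\wh g\subset\{|\xi|\le C2^k\}$, then Peetre's inequality gives
\begin{equation}\label{peetre}
\sup_P|g|\lesssim_\delta\inf_P\MM_\delta g,\qquad P\in\DD_k,\quad\delta>0 .
\end{equation}

\section{Proof of Theorem \ref{main}: Reduction}\label{reduction}

We say that $\{K_{k,l}\}_{k\in\Z,\,l\ge0}$ is a \emph{kernel family with coefficients} $a_{k,l}$ if, for some constant $C_0$,
\begin{equation}\label{family}
\supp K_{k,l}\subset\{|\vec y\,|\le C_02^l\},\qquad\|K_{k,l}\|_{L^{r'}(\R^{mn})}\le2^{-ls_*}a_{k,l}.
\end{equation}
Since $s_*\ge mn/r$, this implies $\|K_{k,l}\|_{L^1}\lesssim a_{k,l}$. Set
\[
T_{k,l}(h_1,\dots,h_m)(x):=\int2^{kmn}K_{k,l}(2^k\vec y\,)\prod_jh_j(x-y_j)\,d\vec y .
\]
Cancellation is expressed through the partial moments
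\[
\mu_\alpha K(z_2,\dots,z_m):=\int_{\R^n}x^\alpha K(x,x+z_2,\dots,x+z_m)\,dx .
\]
Fix an integer $k_0\ge1$. For a nonempty set $H\subset\{1,\dots,m\}$ let
\[
f_{j,k}:=\begin{cases}(\Gamma_{k+k_0}-\Gamma_{k-k_0})f_j,&j\in H,\\ \Gamma_{k-k_0}f_j,&j\notin H,\end{cases}
\qquad T^H_k:=\sum_{l\ge0}T_{k,l}(f_{1,k},\dots,f_{m,k}).
\]

For $d=1,2$ we introduce a condition $(\mathrm C_d)$ on the coefficients. When $\kappa<1/r'$, it is
\begin{equation}\label{l1}
\sup_k\sum_la_{k,l}\lesssim1 .
\end{equation}
When $\kappa\ge1/r'$, it requires nonnegative numbers $w_\nu$, $\lambda_{k,l}$ such that, with $t:=\max\{q,\upsilon_d\}$,
\begin{equation}\label{Cd}
a_{k,l}\le w_\nu\lambda_{k,l}\ \ (l\in J_\nu),\qquad
\sup_k\|\{\lambda_{k,l}\}_l\|_{\ell^t}\lesssim1,\qquad
\|\{2^{\nu/\rho_d}w_\nu\}\|_{\ell^{\rho_d}}\lesssim1 .
\end{equation}
As $1/\rho_d+1/t=1/\tau\ge1$, \eqref{Cd} also implies \eqref{l1}. For $f_j\in\Sz$ and $j\in H$ we have $\|f_{j,k}\|_{L^1\cap L^\infty}\lesssim_{f_j}2^{-|k|}$. Hence under $(\mathrm C_d)$ the double series $\sum_kT_k^H$ converges absolutely in $L^1\cap L^\infty$.

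The theorem follows from two propositions.

\begin{proposition}\label{propsuff}
Let $p<2$, and let a kernel family satisfy $(\mathrm C_d)$ for some $d\le\min\{2,|H|\}$. Then $\NN\lesssim\prod_j\|f_j\|_{H^{p_j}}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $|H|=1$ and $\NN=\|\{T_k^H\}\|_{L^p(\ell^2)}$;
\item[(b)] $|H|\ge2$ and $\NN=\|\sum_kT_k^H\|_{L^p}$;
\item[(c)] $|H|\ge2$, $p\le1$, $\mu_\alpha K_{k,l}=0$ for all $k,l$ and $|\alpha|\le N$, and $\NN=\|\sum_kT^H_k\|_{H^p}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{propnec}
Let $\mathscr V$ be the set of $\sigma\in C_c^\infty(\R^{mn})$ vanishing near $\{\xi_1+\dots+\xi_m=0\}$.
\begin{enumerate}
\item[(i)] If the inequality in \eqref{estL} holds for $\sigma\in\mathscr V$, then \eqref{W1} holds.
\item[(ii)] If the exponents are resonant and the inequality in \eqref{estH} holds for $\sigma\in\mathscr V$, then \eqref{W2} holds.
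\end{enumerate}
\end{proposition}

Every $\sigma\in\mathscr V$ satisfies \eqref{van}. So Proposition \ref{propnec} and \eqref{LP} give all the necessity statements. We now deduce sufficiency from Proposition \ref{propsuff}, normalizing $\LL[\sigma]=1$.

\subsection{Proof of \eqref{estL} when $p<2$}\label{secL}
Put
\[
K_{k,l}:=(\Delta_l\sigma_k)^\vee,\qquad a_{k,l}:=2^{ls_*}\|\Delta_l\sigma_k\|_{L^r}.
\]
The Hausdorff--Young inequality gives \eqref{family}, and $\|\{\omega_la_{k,l}\}_l\|_{\ell^q}\le1$. Condition \eqref{W1} implies $(\mathrm C_1)$. For $\kappa<1/r'$ this is H\"older's inequality. Otherwise take $\lambda_{k,l}=\omega_la_{k,l}$ and $w_\nu=1/\omega_{2^\nu-1}$, and use the monotonicity of $\omega$.

Choose $k_0$ large. The symbol $\sigma_k(2^{-k}\cdot)$ is supported where $|\vec\xi\,|\sim2^k$. It therefore does not distinguish $f_j$ from $\Gamma_{k+k_0}f_j$, and it annihilates $(\Gamma_{k-k_0}f_1,\dots,\Gamma_{k-k_0}f_m)$. Consequently
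\begin{equation}\label{para}
T_\sigma\vec f=\sum_{H\ne\emptyset}\sum_kT_k^H .
\end{equation}
If $|H|=1$, the spectrum of $T^H_k$ lies where $|\xi|\sim2^k$. By \eqref{annuli} and Proposition \ref{propsuff}(a),
\begin{equation}\label{onehigh}
\Big\|\sum_kT^H_k\Big\|_{H^p}\lesssim\prod_j\|f_j\|_{H^{p_j}},\qquad|H|=1 .
\end{equation}
Part (b) bounds the remaining terms in $L^p$.

\subsection{Proof of \eqref{estL} when $p\ge2$}
Here $\kappa=0$, and we may assume $p_1>2$. For $g\in\Sz$,
\[
\int T_\sigma(f_1,\dots,f_m)\,g=\int T_{\sigma^*}(g,f_2,\dots,f_m)\,f_1,
\]
where $\sigma^*(\vec\xi\,):=\sigma(-\xi_1-\dots-\xi_m,\xi_2,\dots,\xi_m)$. This change of variables keeps each $\sigma_k$ in a fixed annulus and preserves \eqref{family}, up to the value of $C_0$. For the exponents $(p',p_2,\dots,p_m)$ the target exponent is $p_1'<2$, and $\kappa$ becomes $(1/p'-1/r)_+<1/r'$. So $s_*$ and $(\mathrm C_1)$ are unchanged. The argument of Section \ref{secL} applies to $\sigma^*$, and duality gives \eqref{estL}.

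\subsection{Proof of \eqref{estH}}
Since
\[
s_*\ge n\sum_j\max\Big\{\frac1{p_j},\frac1r\Big\}-\frac n{r'}\ge\frac np-n+\frac nr,
\]
the number $\delta_0:=s_*-n/r-N$ is nonnegative. It vanishes exactly for resonant exponents.

In the resonant case $\tau=p$ and $\upsilon_1<\infty$, so $\beta>1/\rho_1$. Hence \eqref{W2}, which gives $\omega_l\gtrsim l^\beta$, implies \eqref{W1}. Thus \eqref{l1}, \eqref{para} and \eqref{onehigh} are available in both cases. For $|H|\ge2$ we use the next lemma, proved in Section \ref{keyproofs}.

\begin{lemma}\label{keycancel}
Let $p\le1$, and assume \eqref{van} and \eqref{l1}. Then $\sigma_k^\vee=\sum_l\wt K_{k,l}$ in $L^1$, where $\mu_\alpha\wt K_{k,l}=0$ for $|\alpha|\le N$, and $\{\wt K_{k,l}\}$ is a kernel family with coefficients
\[
\wt a_{k,l}=C\sum_{l'\ge l}2^{-\delta_0(l'-l)}a_{k,l'} .
\]
\end{lemma}

Passing to $\wt K_{k,l}$ does not change $T_k^H$. By Proposition \ref{propsuff}(c), it remains to check $(\mathrm C_1)$ or $(\mathrm C_2)$ for $\wt a$.

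If $\delta_0>0$, monotonicity gives $\|\{\omega_l\wt a_{k,l}\}_l\|_{\ell^q}\lesssim1$, and $(\mathrm C_1)$ follows as before.

If $\delta_0=0$, put $v_\nu:=2^{\nu\beta}/\omega_{2^\nu-1}$ and $\gamma_{k,\nu}:=\|\{\omega_la_{k,l}\}_{l\in J_\nu}\|_{\ell^q}$. Then $v\in\ell^{\rho_2}$ by \eqref{W2}, and $\|\{\gamma_{k,\nu}\}_\nu\|_{\ell^t}\le1$ for $t=\max\{q,\upsilon_2\}$. H\"older's inequality gives $\sum_{l\in J_\nu}a_{k,l}\le2^{-\nu/p}v_\nu\gamma_{k,\nu}$. Therefore, for $l\in J_\nu$,
\[
\wt a_{k,l}\lesssim\Big(2^{-\nu/\rho_2}\sum_{\nu'\ge\nu}2^{\frac{\nu-\nu'}{2p}}v_{\nu'}\Big)\Big(2^{-\nu/t}\sum_{\nu'\ge\nu}2^{\frac{\nu-\nu'}{2p}}\gamma_{k,\nu'}\Big).
\]
The two factors serve as $w_\nu$ and $\lambda_{k,l}$ in \eqref{Cd}, so $(\mathrm C_2)$ holds. \qed

\section{Auxiliary lemmas}

\begin{lemma}\label{local}
If $r_j\le r$ and $\sum_j(1/r_j-1/r)=1/r'$, then
\[
\Big\|\int K(\vec y\,)\prod_jh_j(\cdot-y_j)\,d\vec y\,\Big\|_{L^{r'}(\R^n)}\le\|K\|_{L^{r'}}\prod_j\|h_j\|_{L^{r_j}} .
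\]
\end{lemma}

\begin{proof}
If $r_1=1$ and $r_2=\dots=r_m=r$, apply H\"older's inequality in $(y_2,\dots,y_m)$ and Minkowski's inequality in $y_1$. The permutations of this case are the vertices of the admissible simplex, so multilinear Riesz--Thorin interpolation gives the rest.
\end{proof}

In the next two lemmas $\gamma$ runs over a finite set, $g_\gamma\in L^2$ is supported in a cube $Q_\gamma$, and $\Omega_\gamma\subset Q_\gamma$ satisfies $|\Omega_\gamma|\gtrsim|Q_\gamma|$.

\begin{lemma}\label{average}
Let $0<p<2$. For any partition of the indices into classes $c$,
\[
\Big\|\sum_c\Big(\sum_{\gamma\in c}|g_\gamma|^2\Big)^{1/2}\Big\|_{L^p}\lesssim\Big\|\sum_c\Big(\sum_{\gamma\in c}\av{g_\gamma}{Q_\gamma,2}^2\chi_{\Omega_\gamma}\Big)^{1/2}\Big\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Discard the vanishing $g_\gamma$. Let $G_c$ and $Y_c$ be the square functions on the left and on the right, and let $Y:=\sum_cY_c$. Put $v_c:=Y_c^{1/2}Y^{(1-p)/2}$ on $\{Y_c>0\}$ and $v_c:=0$ elsewhere. Let $1/\wt p=1/p-1/2$ and $V_c:=\MM_\delta v_c$ with $\delta<\min\{\wt p,2\}$. By \eqref{FS},
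\[
\|\{V_c\}\|_{L^{\wt p}(\ell^2)}\lesssim\|Y^{1-p/2}\|_{L^{\wt p}}=\|Y\|_{L^p}^{1-p/2}.
\]
For $\gamma\in c$ and $x\in Q_\gamma$, Jensen's inequality yields
$V_c(x)^{-2}\lesssim\av{v_c}{\Omega_\gamma,\delta}^{-2}\le|\Omega_\gamma|^{-1}\int_{\Omega_\gamma}v_c^{-2}$.
Hence
\[
\sum_c\int G_c^2V_c^{-2}\lesssim\sum_c\int_{\{Y_c>0\}}Y_c^2v_c^{-2}=\int Y^p .
\]
Now use $\|\sum_cG_c\|_{L^p}\le\|\{G_c/V_c\}\|_{L^2(\ell^2)}\|\{V_c\}\|_{L^{\wt p}(\ell^2)}$.
\end{proof}

\begin{lemma}\label{atoms}
If $p\le1$ and each $g_\gamma$ has vanishing moments up to order $N$, then
\[
\Big\|\sum_\gamma g_\gamma\Big\|_{H^p}\lesssim\Big\|\sum_\gamma\av{g_\gamma}{Q_\gamma,2}\chi_{\Omega_\gamma}\Big\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta:=(n+N+1)/n>1/p$. By Taylor's formula, the maximal function defining $\|g_\gamma\|_{H^p}$ is at most a constant times
\[
\chi_{3Q_\gamma}\MM g_\gamma+\av{g_\gamma}{Q_\gamma,2}(\MM\chi_{\Omega_\gamma})^\vartheta .
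\]
Sum the first terms by Lemma \ref{average}, with one index in each class, and the $L^2$ bound for $\MM$. Sum the second terms by \eqref{FS} in $L^{p\vartheta}(\ell^\vartheta)$.
\end{proof}

\begin{lemma}\label{synth}
Let $F=\sum_{l\ge0}F_l$ be a finite sum with $\|\partial^\alpha F_l\|_{L^r}\lesssim_\alpha2^{l(|\alpha|-s_*)}b_l$ for all $\alpha$. Then $\|F\|_B\lesssim\|\{\omega_lb_l\}\|_{\ell^q}$.
\end{lemma}

\begin{proof}
For every $M$ we have $\|\Delta_{l'}F_l\|_{L^r}\lesssim_M2^{-M(l'-l)_+}2^{-ls_*}b_l$. For $M$ large, this gives $2^{l's_*}\omega_{l'}\|\Delta_{l'}F_l\|_{L^r}\lesssim2^{-s_*|l-l'|}\omega_lb_l$, which can be summed.
\end{proof}

\section{Proof of Proposition \ref{propsuff}}

\subsection{Reduction to averages}
Define
\[
\frac1{r_j}:=\begin{cases}
\max\{\frac1{p_j},\frac1r\}+\frac1m(\frac1{r'}-\kappa),&\kappa<1/r',\\[2pt]
\frac1r+\frac1{r'\kappa}(\frac1{p_j}-\frac1r)_+,&\kappa\ge1/r',
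\end{cases}
\qquad\epsilon_j:=n\Big(\frac1{p_j}-\frac1{r_j}\Big)_+ .
\]
These exponents satisfy the hypothesis of Lemma \ref{local}, and $\sum_j\epsilon_j=s_*-mn/r$. Moreover,
\[
r_j<p_j\ \ (j\notin I),\qquad r_j=p_j\ \ (j\in E),\qquad r_j>p_j\ \ (j\in I\setminus E).
\]

Let $Q^*$ be the concentric dilate of $Q$ by a fixed odd integer larger than $4C_0+1$. For $Q\in\DD_{k-l}$, $l\ge0$, put
\[
b_{k,Q}:=T_{k,l}(\chi_Qf_{1,k},f_{2,k},\dots,f_{m,k}),\qquad A_j(k,Q):=2^{-l\epsilon_j}\av{f_{j,k}}{Q^*,r_j}.
\]
The function $b_{k,Q}$ is supported in $Q^*$ and depends only on the values of the $f_{j,k}$ on $Q^*$. Since $r'\ge2$, Lemma \ref{local} gives
\begin{equation}\label{size}
\av{b_{k,Q}}{Q^*,2}\lesssim2^{-ls_*}a_{k,l}\,(2^{kn}|Q|)^{m/r}\prod_j\av{f_{j,k}}{Q^*,r_j}=a_{k,l}\prod_jA_j(k,Q).
\end{equation}
In case (c), $b_{k,Q}$ has vanishing moments up to order $N$. To see this, change variables in $\int x^\alpha b_{k,Q}$ to $x-y_1$, $y_1$ and $z_j=y_j-y_1$. The integral in $y_1$ is then a combination of the $\mu_{\alpha'}K_{k,l}$ with $\alpha'\le\alpha$.

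We have $T_k^H=\sum_Qb_{k,Q}$, and $\sum_{k,Q}|b_{k,Q}|$ is bounded. By Fatou's lemma it suffices to bound finite subsums uniformly. In particular, we may assume that only finitely many $a_{k,l}$ are nonzero.

A \emph{selection} $c$ is a function $l_c:Z_c\to\{0,1,\dots\}$ on a set $Z_c\subset\Z$. It determines the collection
\[
\PP_c:=\{(k,Q):k\in Z_c,\ Q\in\DD_{k-l_c(k)}\},
\]
in which the cubes paired with a given $k$ are disjoint. Suppose that
\begin{equation}\label{split}
a_{k,l}=\sum_{c:\ l_c(k)=l}a^c_k,\qquad a_k^c\ge0,
\end{equation}
for finitely many selections. Split each $b_{k,Q}$ in the same proportions into functions $b^c_{k,Q}$. In case (a), the bounded overlap of the $Q^*$ at each scale gives
\[
\Big(\sum_k\Big|\sum_Qb_{k,Q}\Big|^2\Big)^{1/2}\lesssim\sum_c\Big(\sum_{(k,Q)\in\PP_c}|b^c_{k,Q}|^2\Big)^{1/2},
\]
and we apply Lemma \ref{average}. In case (b) we apply Lemma \ref{average} with one index in each class, and in case (c) we apply Lemma \ref{atoms}. Together with \eqref{size}, this shows that for any sets $\Omega_{c,Q}\subset Q$ with $|\Omega_{c,Q}|\ge|Q|/2$,
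\begin{equation}\label{master}
\NN\lesssim\Big\|\sum_c\Big\|\Big\{a_k^c\,\chi_{\Omega_{c,Q}}\prod_jA_j(k,Q)\Big\}_{(k,Q)\in\PP_c}\Big\|_{\ell^v}\Big\|_{L^p},
\end{equation}
where $v=2$ in case (a) and $v=1$ otherwise.

Put $u_j:=2$ for $j\in H$ and $u_j:=\infty$ for $j\notin H$. Then $\sum_j1/u_j\ge1/v$, so H\"older's inequality separates the factors in \eqref{master}. Those with $j\notin I$ are controlled pointwise by the following lemma, proved in Section \ref{keyproofs}.

\begin{lemma}\label{keyfree}
There are functions $U_j$, $j\notin I$, with $\|U_j\|_{L^{p_j}}\lesssim\|f_j\|_{H^{p_j}}$ and the following property. For each selection $c$ one can choose $\Omega_{c,Q}\subset Q$ with $|\Omega_{c,Q}|\ge|Q|/2$ so that
\[
\big\|\{A_j(k,Q)\chi_{\Omega_{c,Q}}\}_{(k,Q)\in\PP_c}\big\|_{\ell^{u_j}}\lesssim U_j\qquad\text{for all }j\notin I .
\]
\end{lemma}

\subsection{The case $\kappa<1/r'$}
Let $a:=\sup_k\sum_la_{k,l}\lesssim1$. For each $k$, place disjoint intervals $\Theta_{k,l}$ of lengths $a_{k,l}$ in $[0,a)$. All their endpoints together cut $[0,a)$ into finitely many intervals $c$. If $c\subset\Theta_{k,l}$, set $l_c(k):=l$ and $a^c_k:=|c|$. Then \eqref{split} holds. Since $I=\emptyset$, \eqref{master} and Lemma \ref{keyfree} give
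\[
\NN\lesssim\sum_c|c|\,\Big\|\prod_jU_j\Big\|_{L^p}\lesssim\prod_j\|f_j\|_{H^{p_j}} .
\]

\subsection{The case $\kappa\ge1/r'$}
Now we index the selections by pairs $c=(\nu,\varrho)$, with $\nu\ge0$ and $\varrho\in\Z/2^{\nu+1}\Z$. We let $l_c(k)$ be the element $l\in J_\nu$ with $k-l\equiv\varrho$, when there is one. Each pair $(k,l)$ occurs in exactly one selection, so \eqref{split} holds with $a_k^c=a_{k,l_c(k)}$. For $j\in I$ let
\[
t_j^0:=p_j\ \ (j\in I\setminus E),\qquad t_j^0:=u_j\ \ (j\in E).
\]
The next lemma is the main estimate. It is also proved in Section \ref{keyproofs}.

\begin{lemma}\label{keymain}
Let $j\in I$ and $t_j^0\le t_j\le\infty$. Suppose that $\lambda^j_{k,l}\ge0$ and $\sup_k\|\{\lambda^j_{k,l}\}_l\|_{\ell^{t_j}}\lesssim1$. Put
\[
X_{j,c}:=\big\|\{\lambda^j_{k,l_c(k)}A_j(k,Q)\chi_Q\}_{(k,Q)\in\PP_c}\big\|_{\ell^{u_j}} .
\]
Then $\big\|\{\|X_{j,c}\|_{L^{p_j}}\}_c\big\|_{\ell^{t_j}}\lesssim\|f_j\|_{H^{p_j}}$.
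\end{lemma}

Let $t$, $w_\nu$ and $\lambda_{k,l}$ be as in \eqref{Cd}. Since $|H|\ge d$, we have $|E\cap H|\ge(|E|+d-m)_+$, and so $\sum_{j\in I}1/t_j^0\ge1/\upsilon_d\ge1/t$. Choose $t_j\ge t_j^0$ with $\sum_{j\in I}1/t_j=1/t$. Put $\lambda^j_{k,l}:=\lambda_{k,l}^{t/t_j}$, interpreted as $1$ when $t_j=\infty$. Then $\lambda_{k,l}\lesssim\prod_{j\in I}\lambda^j_{k,l}$.

Write $w_c:=w_\nu$ for $c=(\nu,\varrho)$. By \eqref{master}, Lemma \ref{keyfree}, H\"older's inequality and $\tau\le1$,
\begin{align*}
\NN&\lesssim\Big\|\sum_cw_c\prod_{j\in I}X_{j,c}\Big\|_{L^\tau}\prod_{j\notin I}\|U_j\|_{L^{p_j}}\\
&\lesssim\Big\|\Big\{w_c\prod_{j\in I}\|X_{j,c}\|_{L^{p_j}}\Big\}_c\Big\|_{\ell^\tau}\prod_{j\notin I}\|f_j\|_{H^{p_j}}
\lesssim\|\{w_c\}\|_{\ell^{\rho_d}}\prod_{j=1}^m\|f_j\|_{H^{p_j}} .
\end{align*}
The last step uses Lemma \ref{keymain} and $1/\tau=1/\rho_d+1/t$. There are $2^{\nu+1}$ selections for each $\nu$, so $\|\{w_c\}\|_{\ell^{\rho_d}}\lesssim1$ by \eqref{Cd}. \qed

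\section{Proof of Proposition \ref{propnec}}

Fix $z\in\R^n$ with $|z|=10$. All coefficient sequences below are finitely supported.

\subsection{The case $\kappa<1/r'$}
Take $\Phi\in C_c^\infty(\R^{mn})$ supported in the unit ball, with $\Phi(0)=1$. For $b_l\ge0$ let
\[
\sigma(\vec\xi\,):=\sum_{l\ge0}b_l\,\Phi\big(2^l(\vec\xi-(z,\dots,z))\big).
\]
Then $\sigma\in\mathscr V$, and $\LL[\sigma]\lesssim\|\{\omega_lb_l\}\|_{\ell^q}$ by Lemma \ref{synth}. The functions $f_j(x)=\epsilon^{n/p_j}\theta(\epsilon x)e^{2\pi\ii z\cdot x}$ are bounded in $H^{p_j}$ for $0<\epsilon<1$. As $\epsilon\to0$,
\[
\epsilon^{-n/p}|T_\sigma\vec f(x/\epsilon)|\longrightarrow|\theta(x)|^m\sum_lb_l .
\]
Fatou's lemma gives $\sum_lb_l\lesssim\|\{\omega_lb_l\}\|_{\ell^q}$, which is \eqref{W1}.

\subsection{The case $\kappa\ge1/r'$: Construction}
Let $d=1$ in part (i) and $d=2$ in part (ii). We may assume $p_1<r$. Choose $H$ with
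\[
|H|=d,\qquad|H\cap E|=(|E|+d-m)_+ .
\]
We can and do arrange that $1\in H$, except when $\kappa=1/r'$ and $|I|<m$. In that case $d=1$ and $1\in E\setminus H$.

Let $\wh\varphi$ be smooth, real, odd and supported in $\{\frac1{2m}<|\xi|<\frac1m\}$, with $\|\varphi\|_{L^2}=1$. Then $\varphi(0)=0$. The index $\iota$ will run over large integers. We make two tests:
\[
k_\iota=0\quad\text{(first test)},\qquad k_\iota=\iota\quad\text{(second test)}.
\]

\emph{Inputs.} Define the widths
\[
R_{j,\iota}:=2^{-k_\iota}\ \ (j\in I\setminus E),\qquad R_{j,\iota}:=1\ \ (j\in E),\qquad R_{j,\iota}:=2^\iota\ \ (j\notin I).
\]
Note that $R_{1,\iota}\le\min\{1,R_{j,\iota}\}$ for all $j$. Let $z_{j,\iota}:=2^{k_\iota}z$ for the first element $j$ of $H$, and $z_{j,\iota}:=-2^{k_\iota}z$ for the second, if any. Let $z_{1,\iota}:=z$ if $1\notin H$, and $z_{j,\iota}:=0$ in all remaining cases. Then $z_\iota:=\sum_jz_{j,\iota}$ satisfies $|z_\iota|\ge10$ if $d=1$, and $z_\iota=0$ if $d=2$. Set
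\[
\varphi_{j,\iota}(x):=R_{j,\iota}^{-n/p_j}\varphi(x/R_{j,\iota})\,e^{2\pi\ii z_{j,\iota}\cdot x},
\]
with $\theta$ in place of $\varphi$ when $j=1$. These functions belong to $\Sz$.

Call $j$ \emph{active} if $j\notin I$, or if we are in the second test and $j\in(I\setminus E)\cup(E\cap H)$. For inactive $j$, the function $\varphi_{j,\iota}$ does not depend on $\iota$, and we take it as $f_j$. For active $j$, the $\varphi_{j,\iota}$ have pairwise disjoint spectra, and we take $f_j:=\sum_\iota c_{j,\iota}\varphi_{j,\iota}$. Then
\begin{equation}\label{inputs}
\|f_j\|_{H^{p_j}}\lesssim\|\{c_{j,\iota}\}_\iota\|_{\ell^{e_j}},\qquad
e_j:=\begin{cases}2,&j\in E\cap H,\\ p_j,&\text{otherwise.}\end{cases}
\end{equation}
For $j\in I$ this follows from \eqref{annuli} and $p_j\le2$. For $j\notin I$ we have $p_j>1$. The bound $|\varphi(x)|\lesssim\min\{|x|,|x|^{-n-1}\}$ gives $|f_j(x)|\lesssim2^{-hn/p_j}\sum_\iota2^{-|\iota-h|}|c_{j,\iota}|$ for $|x|\sim2^h$, and \eqref{inputs} follows.

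\emph{Outputs.} If $d=1$, let
\[
g_\iota:=2^{-\iota n/p}\varphi(2^{-\iota}\cdot),\qquad G_\iota:=1,\qquad D_\iota:=\omega_{2\iota}.
\]
If $d=2$, then $N=n/p-n$. Fix $\alpha$ with $|\alpha|=N$ and let $\gamma_i:=2^{-in/p}(\partial^\alpha\theta)(2^{-i}\cdot)$, so that $\wh{\gamma_i}(\xi)=(2\pi\ii\xi)^\alpha\wh\theta(2^i\xi)$. Write $L=2^\iota$, and let $M=1$ if $q\le1$ and $M=L/4$ if $q>1$. Put
\[
g_\iota:=\sum_{i=L}^{L+M-1}(\gamma_i-\gamma_{i+L/2}),\qquad G_\iota:=ML^{1/p},\qquad D_\iota:=M^{1/q}\omega_{4L}.
\]
Then $\wh{g_\iota}$ is supported in $\{2^{-7L/4}\le|\xi|\le2^{1-L}\}$, and these annuli are disjoint. Moreover,
\begin{equation}\label{plateau}
\wh{g_\iota}(\xi)=M(2\pi\ii\xi)^\alpha\qquad\text{for }2^{1-3L/2}\le|\xi|\le2^{-5L/4}.
\end{equation}

\emph{Symbol.} Omitting $\iota$ from $R_{j,\iota}$, let $\sigma:=\sum_\iota b_\iota\sigma^\iota$, where
\[
\sigma^\iota(\vec\xi\,):=R_1^{-n}\Big(\prod_{j=1}^mR_j^{n/p_j}\Big)\wh{g_\iota}(\xi_1+\dots+\xi_m-z_\iota)\prod_{j=2}^m\wh\varphi\big(R_j(\xi_j-z_{j,\iota})\big).
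\]
Then $\sigma\in\mathscr V$. On the support of $\sigma^\iota$ we have $|\xi_1-z_{1,\iota}|\le1/R_1$, so $\wh{\varphi_{1,\iota}}(\xi_1)$ is constant there, and $|\vec\xi\,|\sim2^{k_\iota}$. The disjointness of the spectra and $\int\wh\varphi^{\,2}=1$ now give
\begin{equation}\label{output}
T_\sigma\vec f(x)=\sum_\iota y_\iota\,g_\iota(x)e^{2\pi\ii z_\iota\cdot x},\qquad y_\iota:=b_\iota\prod_{j\text{ active}}c_{j,\iota}.
\end{equation}

\subsection{The case $\kappa\ge1/r'$: Estimates}
We first claim that
\begin{equation}\label{cost}
\LL[\sigma]\lesssim\|\{b_\iota D_\iota\}\|_{\ell^{e_0}},
\end{equation}
with $e_0=q$ in the first test and $e_0=\infty$ in the second.

Each $g_\iota$ is a sum of terms $2^{-in/p}\gamma(2^{-i}\cdot)$, with $\gamma=\varphi$ or $\gamma=\pm\partial^\alpha\theta$. Let $F$ be the part of $\sigma^\iota(2^{k_\iota}\cdot)$ coming from one such term. Put $l:=k_\iota+i$ and $v_j:=2^{-i}R_j\le1$. Then $|F|\lesssim v_1^{-n}\prod_jv_j^{n/p_j}$, and the support of $F$ has measure $O(2^{-lmn}\prod_{j\ge2}v_j^{-n})$. Also $v_j=v_1$ if $p_j<r$, and $v_j=1$ if $p_j>r$. Hence
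\[
\|F\|_{L^r}\lesssim2^{-lmn/r}v_1^{-n/r'}\prod_jv_j^{n/p_j-n/r}=2^{-lmn/r}v_1^{n(\kappa-1/r')}=2^{-ls_*},
\]
since $v_1=2^{-l}$ when $\kappa>1/r'$. Each derivative costs a factor $O(2^l)$. These bounds survive a bounded dilation and multiplication by $\wh\Psi$.

We have $l\le2\iota$ if $d=1$, and $l\le4L$ if $d=2$. In the first test, different terms have different $l$. In the second test, each $\sigma_k$ involves boundedly many $\iota$. So Lemma \ref{synth} gives \eqref{cost}.

Next we bound \eqref{output} from below. If $d=1$, attach random signs to the $b_\iota$, apply Khintchine's inequality, and keep only the term $\iota$ on $\{2^\iota\le|x|<2^{\iota+1}\}$. Since $\varphi$ is analytic and nonzero, some choice of signs gives $\|T_\sigma\vec f\|_{L^p}\gtrsim\|\{y_\iota G_\iota\}\|_{\ell^p}$.

If $d=2$, then \eqref{plateau} shows that
\[
\Lambda_{-i}T_\sigma\vec f=y_\iota M\,2^{-in/p}(\partial^\alpha\psi)(2^{-i}\cdot)\qquad\text{for }5L/4+1\le i\le3L/2-2 .
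\]
Use \eqref{LP} and keep only the term $\Lambda_{-i}$ on $\{2^i\le|x|<2^{i+1}\}$. There are about $L/4$ values of $i$ for each $\iota$, so $\|T_\sigma\vec f\|_{H^p}\gtrsim\|\{y_\iota G_\iota\}\|_{\ell^p}$.

In both cases the assumed estimate, \eqref{inputs} and \eqref{cost} imply
\[
\Big\|\Big\{G_\iota b_\iota\prod_{j\text{ active}}c_{j,\iota}\Big\}\Big\|_{\ell^p}\lesssim\|\{b_\iota D_\iota\}\|_{\ell^{e_0}}\prod_{j\text{ active}}\|\{c_{j,\iota}\}\|_{\ell^{e_j}} .
\]
The number $1/p-1/e_0-\sum_{j\text{ active}}1/e_j$ equals $1/\tau-1/q$ in the first test and $1/\tau-1/\upsilon_d$ in the second. We use the first test if $q\ge\upsilon_d$ and the second otherwise. The converse of H\"older's inequality then gives $\{G_\iota/D_\iota\}\in\ell^{\rho_d}$.

For $d=1$ this says $\{1/\omega_{2\iota}\}\in\ell^{\rho_1}$, and \eqref{W1} follows by monotonicity. For $d=2$ we have $G_\iota/D_\iota\sim2^{\iota\beta}/\omega_{2^{\iota+2}}$, and \eqref{W2} follows. \qed

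\section{Proof of the key lemmas}\label{keyproofs}

\subsection{Proof of Lemma \ref{keycancel}}
We first transfer \eqref{van} to the symbol; compare \cite{GNNS}. Use the coordinates $\eta=\xi_1+\dots+\xi_m$ and $\xi'=(\xi_2,\dots,\xi_m)$. For $|\alpha|\le N$, Bernstein's inequality in $\eta$ gives
\[
\sup_\eta\|\partial_\eta^\alpha\Delta_l\sigma_k(\eta,\cdot)\|_{L^r}\lesssim2^{l(|\alpha|+n/r-s_*)}a_{k,l}\le a_{k,l}.
\]
By \eqref{l1}, each $\sigma_k$ is therefore a $C^N$ function of $\eta$ with values in $L^r(d\xi')$. The same holds for $\sigma$, locally away from the origin.

Take a point $\xi'$ for which $\xi_2,\dots,\xi_m$ and their sum are nonzero. Let $\wh{f_2},\dots,\wh{f_m}$ be supported in small balls about $\xi_2,\dots,\xi_m$. Let $\wh{f_1}\in C_c^\infty(\R^n\setminus\{0\})$ equal $1$ on a larger ball about $-(\xi_2+\dots+\xi_m)$. For small $\eta$,
\[
\wh{T_\sigma\vec f}\,(\eta)=\int\sigma(\eta,\zeta')\prod_{j\ge2}\wh{f_j}(\zeta_j)\,d\zeta' .
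\]
By \eqref{van}, the derivatives of order at most $N$ of this function vanish at $0$. Hence $\partial^\alpha_\eta\sigma(0,\cdot)=0$ almost everywhere for $|\alpha|\le N$. By Leibniz's rule the same is true of $\sigma_k$. Taking inverse Fourier transforms in $\xi'$, we obtain
\begin{equation}\label{momentsum}
\sum_{l\ge0}\mu_\alpha K_{k,l}=0,\qquad|\alpha|\le N .
\end{equation}
This series converges in $L^{r'}$, because $\|\mu_\alpha K_{k,l}\|_{L^{r'}}\lesssim2^{l(|\alpha|+n/r-s_*)}a_{k,l}$ by H\"older's inequality.

Choose $\pi_\alpha\in C_c^\infty(\R^n)$ such that, for $|\alpha|,|\alpha'|\le N$, the integral $\int x^{\alpha'}\pi_\alpha$ is $1$ if $\alpha'=\alpha$ and $0$ otherwise. Define $\mathcal R_{k,-1}:=0$ and, for $l\ge0$,
\[
\mathcal R_{k,l}(x,x+z_2,\dots,x+z_m):=\sum_{|\alpha|\le N}2^{-l(n+|\alpha|)}\pi_\alpha(2^{-l}x)\sum_{l'\le l}\mu_\alpha K_{k,l'}(z_2,\dots,z_m).
\]
Then $\mathcal R_{k,l}$ is supported in $\{|\vec y\,|\lesssim2^l\}$ and has the same partial moments up to order $N$ as $\sum_{l'\le l}K_{k,l'}$. By \eqref{momentsum}, the inner sum equals $-\sum_{l'>l}\mu_\alpha K_{k,l'}$. Thus
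\[
\|\mathcal R_{k,l}\|_{L^{r'}}\lesssim2^{-ls_*}\sum_{l'>l}2^{-\delta_0(l'-l)}a_{k,l'} .
\]
In particular $\|\mathcal R_{k,l}\|_{L^1}\to0$ as $l\to\infty$. The kernels $\wt K_{k,l}:=K_{k,l}-\mathcal R_{k,l}+\mathcal R_{k,l-1}$ have all the required properties. \qed

\subsection{Proof of Lemma \ref{keyfree}}
For $j\notin I$ we have $\epsilon_j=0$, $r_j<p_j$ and $r_j\le2$.

If $p_j\le2$, take $U_j:=\|\{\MM_{r_j}f_{j,k}\}_k\|_{\ell^{u_j}}$. The pointwise bound holds for any choice of $\Omega_{c,Q}$, and the norm bound follows from \eqref{FS} and \eqref{LP}.

If $p_j>2$, take $U_j:=\MM_2\MM f_j$, which has the required norm. For $j\notin H$ the pointwise bound follows from $|f_{j,k}|\lesssim\MM f_j$.

It remains to treat $j\in H$ with $p_j>2$. For every dyadic cube $R$,
\[
\sum_{\substack{(k,Q)\in\PP_c\\ Q\subset R}}A_j(k,Q)^2|Q|\le C\sum_{2^k\ell(R)\ge1}\int_{R^*}|f_{j,k}|^2\le C_1|R|\inf_RU_j^2 .
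\]
For the second inequality, apply Plancherel's theorem to $f_j\chi_{2R^*}$. The rest of $f_j$ contributes $O((2^k\ell(R))^{-1}\inf_R\MM f_j)$ to $f_{j,k}$ on $R^*$.

Let $\Omega_{c,R}$ be the set of $x\in R$ such that
\[
\sum_{(k,Q)\in\PP_c,\ Q\subset R}A_j(k,Q)^2\chi_Q(x)\le2mC_1U_j(x)^2
\]
for all these $j$. By Chebyshev's inequality, $|\Omega_{c,R}|\ge|R|/2$. Given a finite partial sum of $\sum_{\PP_c}A_j(k,Q)^2\chi_{\Omega_{c,Q}}(x)$, let $R$ be the largest cube occurring in it with $x\in\Omega_{c,R}$. The defining inequality of $\Omega_{c,R}$ bounds that sum by $2mC_1U_j(x)^2$. \qed

\subsection{Proof of Lemma \ref{keymain}}
In this proof we write $p,u,t,\epsilon,\lambda$ for $p_j,u_j,t_j,\epsilon_j,\lambda^j$, and we put $\lambda^c_k:=\lambda_{k,l_c(k)}$ for $k\in Z_c$ and $\lambda_k^c:=0$ otherwise. Thus $p\le r_j\le2\le u$. Since each $(k,l)$ occurs in one selection,
\begin{equation}\label{lamc}
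\sup_k\|\{\lambda_k^c\}_c\|_{\ell^t}\lesssim1 .
\end{equation}
Let $g_k:=\sum_{P\in\DD_k}\chi_P\sup_P|f_{j,k}|$ and $S:=\|\{g_k\}\|_{\ell^u}$. By \eqref{peetre}, \eqref{FS} and \eqref{LP}, $\|S\|_{L^p}\lesssim\|f_j\|_{H^p}$.

The cube $Q^*$ is a union of boundedly many dyadic translates $Q'$ of $Q$, and $\chi_Q\lesssim\MM_\delta\chi_{Q'}$ for each of them. By \eqref{FS} we may therefore replace $A_j(k,Q)$ by $2^{-l_c(k)\epsilon}\av{g_k}{Q,r_j}$. We write $X_c$ for the resulting function.

Put $S_k:=\|\{g_{k'}\}_{k'\le k}\|_{\ell^u}$. This is nondecreasing in $k$ and constant on each $P\in\DD_k$; denote its value there by $S_P$. For $(k,Q)\in\PP_c$, split $g_k$ on $Q$ into
\[
g'_{k,Q}:=g_k\chi_{Q\cap\{S_k\le2S_Q\}},\qquad g''_{k,Q}:=g_k\chi_{Q\cap\{S_k>2S_Q\}} .
\]
Accordingly $X_c\lesssim X_c'+X_c''$.

\smallskip
\emph{Step 1: the part $g'$.} Let $Y_c:=\|\{\av{g'_{k,Q}}{Q,2}\chi_Q\}_{\PP_c}\|_{\ell^u}$. We claim that
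\begin{equation}\label{good}
\|Y_c\|_{L^p}\lesssim\|S\|_{L^p}.
\end{equation}
If $u=\infty$, then $Y_c\le2S$. If $u=p=2$, the claim follows by integration. Let $u=2>p$ and $y>0$. Only cubes with $S_Q\le y$ meet $\{S\le y\}$, so
\[
\int_{\{S\le y\}}Y_c^2\le\int\sum_kg_k^2\chi_{\{S_k\le2y\}}\le\int\min\{S,2y\}^2 .
\]
Thus $|\{Y_c>y\}|\le|\{S>y\}|+y^{-2}\int\min\{S,2y\}^2$. Integrating against $y^{p-1}dy$ proves \eqref{good}.

\smallskip
\emph{Step 2: the case $j\in E$.} Here $r_j=p$, $\epsilon=0$ and $t\ge u$. Fix $c=(\nu,\varrho)$ and put $L=2^{\nu+1}$. If $(k,Q)\in\PP_c$ and $Q\in\DD_i$, then $i\equiv\varrho\pmod L$ and $i\le k\le i+L$. For fixed $Q$, Minkowski's inequality gives
\[
|Q|\,\big\|\{\av{g''_{k,Q}}{Q,p}\}_k\big\|_{\ell^u}^p\le\int_QS_{i+L}^p\chi_{\{S_{i+L}>2S_i\}}\lesssim\int_Q(S_{i+L}^p-S_i^p).
\]
Now sum over $Q\in\DD_i$ and over $i\equiv\varrho$. The right side telescopes to at most $\int S^p$. Since $\ell^p\subset\ell^u$, this and \eqref{good} give
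\[
\big\|\{\av{g_k}{Q,p}\chi_Q\}_{\PP_c}\big\|_{L^p(\ell^u)}\lesssim\|\{g_k\}\|_{L^p(\ell^u)} .
\]
The argument used only that $g_k$ is constant on the cubes of $\DD_k$. Applied to $\{\lambda^c_kg_k\}_k$, it gives $\|X_c\|_{L^p}\lesssim\|\{\lambda_k^cg_k\}_k\|_{L^p(\ell^u)}$. Take the $\ell^t$ norm in $c$. As $t\ge u\ge p$, Minkowski's inequality and \eqref{lamc} bound the result by $C\|S\|_{L^p}$.

\smallskip
\emph{Step 3: the case $j\in I\setminus E$.} Here $r_j>p$, $\epsilon=n(1/p-1/r_j)>0$ and $t\ge p$. By \eqref{good}, $\|X'_c\|_{L^p}\lesssim2^{-\epsilon(2^\nu-1)}\|S\|_{L^p}$. These bounds belong to $\ell^t$ as $c=(\nu,\varrho)$ varies.

For $h\in\Z$ let $\mathcal W_h$ be the family of maximal dyadic cubes $W$ with $S_W>2^h$. They exist because $S\in L^p$, and they are disjoint subsets of $\{S>2^h\}$. Suppose that $P\in\DD_k$, $P\subset Q$ and $S_P>2S_Q$. Choose $h$ with $2^h<S_P\le2^{h+1}$. Then $S_Q<2^h$, so $P\subset W\subset Q$ for some $W\in\mathcal W_h$. Also $g_k\le2^{h+1}$ on $P$. Therefore
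\[
\int_Q(g''_{k,Q})^{r_j}\lesssim\sum_h\ \sum_{\substack{W\in\mathcal W_h,\ W\subset Q\\ 2^{kn}|W|\ge1}}2^{hr_j}|W| .
\]
Raise this to the power $p/r_j<1$, and use $|Q|=2^{(l-k)n}$ for $Q\in\DD_{k-l}$. Uniformly in $l$, we obtain
\[
\sum_{Q\in\DD_{k-l}}|Q|\big(2^{-l\epsilon}\av{g''_{k,Q}}{Q,r_j}\big)^p\lesssim\sum_h\ \sum_{\substack{W\in\mathcal W_h\\ 2^{kn}|W|\ge1}}2^{hp}|W|\,(2^{kn}|W|)^{p/r_j-1}=:\eta_k^p .
\]
Summing a geometric series in $k$ gives
\[
\sum_k\eta_k^p\lesssim\sum_h2^{hp}|\{S>2^h\}|\lesssim\|S\|_{L^p}^p .
\]
Since $\ell^p\subset\ell^u$, we have $\|X_c''\|_{L^p}\lesssim\|\{\lambda^c_k\eta_k\}_k\|_{\ell^p}$. Take the $\ell^t$ norm in $c$. As $t\ge p$, Minkowski's inequality and \eqref{lamc} again give the bound $C\|S\|_{L^p}$. \qed

\end{document}
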